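\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\aend}{a_{\rm end}}
\newcommand{\arh}{a_{\rm RH}}
\newcommand{\anl}{a_{\rm nl}}
\newcommand{\frh}{f_{\rm RH}}
\newcommand{\fnl}{f_{\rm nl}}
\newcommand{\trh}{T_{\rm RH}}
\newcommand{\hrh}{H_{\rm RH}}
\newcommand{\rhorh}{\rho_{\rm RH}}
\newcommand{\rhoend}{\rho_{\rm end}}
\newcommand{\Ogw}{\Omega_{\rm GW}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}\sloppy

\title{Prompt Gravitational Waves from a Clustered Inflaton Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pairs of inflatons annihilate into gravitons throughout reheating. For a potential with a quadratic minimum, existing calculations give a spectrum $\Ogw\propto f^{-1/2}$, with a maximum that scales as $\trh^{4/3}$. They take the condensate to be uniform, although gravity breaks it into halos when $\trh\lesssim10^{10}$~GeV. Here, we compute the spectrum for an arbitrary non-relativistic inflaton state. It is the uniform result multiplied by $\langle\rho_\phi^2\rangle/\langle\rho_\phi\rangle^2$ at the time of emission. We then show that the mass and binding energy of an isolated halo set a sharp lower limit on its graviton luminosity. Within the extended Press-Schechter description of halo formation, and with no assumption on density profiles or on the survival of subhalos, this gives a lower bound on the spectrum which \emph{rises} as $f^{3/2}$ and peaks at a height proportional to $\trh^{-2/3}$. In the Starobinsky model, the bound exceeds the uniform prediction at the same frequency by a factor of $10^{9}$ for $\trh=10^6$~GeV, and by more than $10^{14}$ for $\trh=10^4$~GeV. If the first halos survive later mergers, the slope is $f^{5/2}$ and the peak scales as $\trh^{-2}$.
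\end{abstract}

\maketitle

\section{Introduction}

Measurements of the cosmic microwave background strongly support an early period of inflation \cite{Planck}, but say little about the reheating that followed. Gravitons emitted during reheating reach us without further interaction, and so keep a record of that period. One source is present in every model, since it requires only the coupling of the inflaton $\phi$ to gravity. This is the annihilation $\phi\phi\to hh$ \cite{Ema1,Ema2}.

Choi, Ke, and Olive \cite{CKO} computed the resulting spectrum for the Starobinsky model and the T-models. When the minimum of the potential is quadratic, they found that the signal is largest for the waves emitted just after inflation, and falls as $f^{-1/2}$ until it is cut off by inflaton decay. The calculation has since been placed alongside the other sources active during reheating \cite{XXYZ,KMN}, and joined to the inflationary spectrum by Bogoliubov methods \cite{MN,WXZ,WWX}. General bounds on graviton production in a Friedmann background have also been derived \cite{AS}. In all of this work the annihilating condensate is uniform, and the $f^{-1/2}$ tail has been confirmed on that basis. Ref.~\cite{KMN} simulates the inhomogeneities produced by preheating, but retains the uniform annihilation rate.

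A massive condensate does not stay uniform. The perturbations left by inflation grow with the scale factor \cite{JLM,EFG} and collapse into halos \cite{MHE,NE,ENE,ESNE}. The classical waves emitted during the collapse have been studied \cite{JLM2,ENJE}, and lie at much lower frequencies than those considered here. Annihilation is quadratic in the density, so it should respond strongly to the collapse, as is familiar from the boost factors of annihilating dark matter \cite{Ullio,Ando}. The work closest to ours concerns single solitons. Page \cite{Page} computed the annihilation of an oscillaton into gravitons, and Nakayama, Takahashi, and Yamada \cite{NTY} obtained the background from the quantum decay of boson stars and oscillons. To our knowledge, the effect of the gravitational clustering of the inflaton on the prompt spectrum has not been computed.

We will show that it reverses the slope of the spectrum, and the dependence of its peak on the reheating temperature $\trh$. Our results apply to potentials with a quadratic minimum. Examples are the Starobinsky model \cite{Staro},
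\beq
V=\tfrac34 m_\phi^2M_P^2\left(1-e^{-\sqrt{2/3}\,\phi/M_P}\right)^2 ,
\label{staro}
\eeq
and the T-model \cite{KL},
\beq
V=3m_\phi^2M_P^2\tanh^2\!\left(\frac{\phi}{\sqrt6M_P}\right) ,
\label{tmodel}
\eeq
where $M_P=(8\pi G)^{-1/2}\simeq2.4\times10^{18}$~GeV. Numerical values refer to Eq.~(\ref{staro}), for which $m_\phi=3\times10^{13}$~GeV and the density at the end of inflation is $\rhoend=(5.5\times10^{15}~{\rm GeV})^4$ \cite{CKO}. We assume that matter affects the inflaton only through a constant decay rate $\Gamma_\phi$.

In Section~\ref{rates} we derive the production rate for a non-uniform inflaton, and in Section~\ref{spect} we relate the spectrum to the clustering history. In Section~\ref{halos} we bound the luminosity of a halo and sum over halos. The bound on a single halo is proved in Appendix~\ref{app}. The sum relies on the standard excursion set model of structure formation, whose assumptions we list. We summarize in Section~\ref{sum}.

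\section{Production Rates}
\label{rates}

A non-relativistic inflaton can be written as
\beq
\phi=\frac{\psi\, e^{-im_\phi t}+\psi^\dagger e^{im_\phi t}}{\sqrt{2m_\phi}}\,,\qquad \rho_\phi=m_\phi\psi^\dagger\psi\,,
\eeq
where $\psi(\vec x,t)$ contains momenta of order $m_\phi v$, with $v\ll1$. In the halos of interest, $v\lesssim10^{-3}$.

Since the inflatons are no longer at rest, we need the amplitudes at finite velocity. They follow by crossing from those for gravitational Compton scattering \cite{CSS,BHPV}. For equal and opposite graviton helicities,
\begin{align}
|\mathcal M_{\pm\pm}|&=\frac{m_\phi^4\,s}{M_P^2(t-m_\phi^2)(u-m_\phi^2)}\,,\\
|\mathcal M_{\pm\mp}|&=\frac{(tu-m_\phi^4)^2}{M_P^2\,s\,(t-m_\phi^2)(u-m_\phi^2)}\,,
\end{align}
in terms of the Mandelstam variables. In the center of mass frame, $s=4m_\phi^2/(1-v^2)$, while $t-m_\phi^2$ and $u-m_\phi^2$ equal $-s(1\mp v\cos\theta)/2$. Thus
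\begin{align}
|\mathcal M_{\pm\pm}|&=\frac{m_\phi^2}{M_P^2}\,\frac{1-v^2}{1-v^2\cos^2\theta}\,,\\
|\mathcal M_{\pm\mp}|&=\frac{m_\phi^2}{M_P^2}\,\frac{v^4\sin^4\theta}{(1-v^2)(1-v^2\cos^2\theta)}\,.
\end{align}
Up to corrections of order $v^2$, only the first amplitude survives, and it does not depend on the relative momentum of the inflatons. Binding energies give corrections of the same order. Annihilation is therefore a contact process, with $\sum_{\rm pol}|\mathcal M|^2=2m_\phi^4/M_P^4$.

The vertex $\frac12\mathcal M\phi^2$ contains $\mathcal M\psi^2/4m_\phi$. The operator that produces a graviton pair of total momentum $\vec P$ is then
\beq
\mathcal T(\vec P)=\frac{\mathcal M}{4m_\phi}\int d^3x\,e^{-i\vec P\cdot\vec x}\,\psi^2(\vec x)\,.
\eeq
The phase space of two massless particles is $1/8\pi$ for any $\vec P$, and there is a factor of $1/2$ for identical gravitons. Summing over the final states of the inflaton and using Parseval's theorem, the golden rule gives an event rate
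\begin{align}
\dot N&=\frac{1}{16\pi}\sum_{\rm pol}\int\frac{d^3P}{(2\pi)^3}\,\langle\mathcal T^\dagger\mathcal T\rangle\nonumber\\
&=\frac{m_\phi^2}{128\pi M_P^4}\int d^3x\,\langle\psi^{\dagger2}\psi^2\rangle\,.
\end{align}
Each event yields two gravitons of energy $m_\phi[1+\mathcal O(v)]$. The inflaton modes are highly occupied, so that operator ordering is immaterial, and the power emitted per unit volume is
\beq
Q(\vec x,t)=\frac{m_\phi\,\rho_\phi^2(\vec x,t)}{64\pi M_P^4}\,.
\label{Q}
\eeq
Here $\rho_\phi$ is the fine-grained density. Any smoothing of it underestimates the total emission.

For a uniform condensate, Eq.~(\ref{Q}) agrees with Refs.~\cite{KMN,WXZ}.\footnote{It is half of the rate used in Ref.~\cite{CKO}. That rate is recovered for an incoherent gas, for which $\langle\psi^{\dagger2}\psi^2\rangle=2\langle\psi^\dagger\psi\rangle^2$. All comparisons below use the normalization of Eq.~(\ref{Q}).} Stimulated emission can be neglected. Inside a halo of radius $r$, the graviton occupation number is of order $(G\rho_\phi r/m_\phi)^2\sim(v^2/m_\phi r)^2\ll1$. The occupation accumulated over a Hubble time is of order $H/m_\phi$ times the mass-weighted density in units of $m_\phi^2M_P^2$, and is also small.

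\section{Gravitational Wave Spectrum}
\label{spect}

The mean density of gravitational waves obeys
\beq
\dot\rho_{\rm GW}+4H\rho_{\rm GW}=\langle Q\rangle=\frac{m_\phi\bar\rho_\phi^2}{64\pi M_P^4}\,\B(a)\,,
\label{boltz}
\eeq
where brackets now denote a spatial average, $\bar\rho_\phi=\langle\rho_\phi\rangle$, and
\beq
\B(a)\equiv\frac{\langle\rho_\phi^2\rangle}{\bar\rho_\phi^2}
\eeq
is the clumping factor. Clustering changes the expansion rate only at order $v^2$.

We define $\arh$ and $\rhorh$ by the asymptotic forms of the inflaton and radiation densities,
\beq
\bar\rho_\phi=\rhorh\left(\frac{\arh}{a}\right)^3e^{-\Gamma_\phi t},\quad \rho_R\to\rhorh\left(\frac{\arh}{a}\right)^4 .
\label{rh}
\eeq
We also set $\rhorh=\alpha\trh^4=3\hrh^2M_P^2$, with $\alpha=g_{\rm RH}\pi^2/30$ and $g_{\rm RH}=427/4$. Entropy conservation gives $\arh/a_0=\xi T_0/\trh$, with $\xi\simeq0.332$. A graviton emitted at scale factor $a$ is seen today at the frequency $f=\frh\,a/\arh$, where
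\beq
\frh=\frac{m_\phi}{2\pi}\frac{\xi T_0}{\trh}\simeq5.7\times10^{13}~{\rm Hz}\left(\frac{10^{10}~{\rm GeV}}{\trh}\right).
\eeq
We denote by $f_e$ the frequency that corresponds to $a=\aend$.

Since $d\ln f=H\,dt$, Eq.~(\ref{boltz}) gives, for $f\gg f_e$,
\beq
\Ogw h^2=\mathcal D\left(\frac{a}{\arh}\right)^4\frac{\langle Q\rangle}{H\rhorh}\,\bigg|_{a=\arh f/\frh}\,,
\eeq
with $\mathcal D=\alpha\xi^4T_0^4h^2/\rho_c\simeq1.6\times10^{-5}$. The spectrum therefore factorizes:
\beq
\Ogw(f)=\B\!\left(\arh\frac{f}{\frh}\right)\Omega_{\rm unif}(f)\,,
\label{master}
\eeq
where $\Omega_{\rm unif}$ is the spectrum of a uniform condensate. For $\Gamma_\phi t\ll1$, the latter reduces to
\begin{align}
\Omega_0h^2&=\mathcal D\,\frac{3m_\phi\hrh}{64\pi M_P^2}\left(\frac{\frh}{f}\right)^{\frac12}\nonumber\\
&\simeq1.8\times10^{-28}\left(\frac{\trh}{10^{10}~{\rm GeV}}\right)^2\left(\frac{\frh}{f}\right)^{\frac12}.
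\label{O0}
\end{align}
As $\B\geq1$, with equality only for a constant density, the uniform spectrum is a lower limit at every frequency. The ratio $\Ogw/\Omega_{\rm unif}$ records the variance of the inflaton density as a function of time.

Decay multiplies $\bar\rho_\phi^2$ by $e^{-2\Gamma_\phi t}$, and we will need $\Gamma_\phi t$ as a function of $f$. Integrating $d(a^4\rho_R)/dt=\Gamma_\phi a^4\bar\rho_\phi$ and using Eq.~(\ref{rh}), we find $\arh=\int_0^\infty a\,e^{-\Gamma_\phi t}\,\Gamma_\phi\, dt$. Radiation redshifts faster than matter, so $H\leq\hrh(\arh/a)^{3/2}$ and $a\leq\arh(3\hrh t/2)^{2/3}$. With $\int_0^\infty\tau^{2/3}e^{-\tau}d\tau\simeq0.903$, it follows that $2\Gamma_\phi/3\hrh\leq0.86$. To leading order in $\Gamma_\phi t$, therefore,
\beq
\Gamma_\phi t\leq0.86\,(f/\frh)^{3/2}\,.
\label{Gt}
\eeq

We next determine when $\B$ departs from unity. Consider a comoving mode $k\leq k_{\rm end}=\aend H_{\rm end}$, with curvature spectrum $\mathcal P_\zeta$. Once it is inside the horizon, its density contrast grows as that of cold matter, with the dimensionless spectrum \cite{JLM,EFG,ENE}
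\beq
\Delta^2(k,a)=\frac{4}{25}\left(\frac{k}{aH}\right)^4\mathcal P_\zeta\propto a^2\,.
\eeq
Shorter modes have $\Delta^2\propto k^{-5}$ \cite{EFG,ENE}, so the total variance is finite. In our numerical estimates we drop these modes, which only add to the bounds below.

As a benchmark, we give $\mathcal P_\zeta$ the constant value $H_{\rm end}^2/8\pi^2M_P^2$. This is the slow-roll expression evaluated at the end of inflation, where it is smallest. The variance from wavenumbers below $k$ is then
\beq
S=\int_0^k\Delta^2\,\frac{dk'}{k'}=\left(\frac{a}{\anl}\right)^2\left(\frac{k}{k_{\rm end}}\right)^4 ,
\label{S}
\eeq
where
\beq
\frac{\anl}{\aend}=\frac{5}{\sqrt{\mathcal P_\zeta}}=\frac{10\sqrt2\,\pi M_P}{H_{\rm end}}\simeq1.5\times10^7\,.
\label{anl}
\eeq
This amounts to $16.5$ e-folds, close to the value of about $17$ quoted in Refs.~\cite{NE,ENE}. Using $\rhorh=\rhoend(\aend/\arh)^3$, the frequency $\fnl$ emitted at $\anl$ satisfies
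\beq
\frac{\frh}{\fnl}=\frac{\arh}{\anl}\simeq0.94\left(\frac{10^{10}~{\rm GeV}}{\trh}\right)^{\frac43}.
\label{fnl}
\eeq

In the linear regime $f\ll\fnl$, the benchmark gives $\Ogw=\Omega_0[1+(f/\fnl)^2]$. For $\trh\lesssim10^{10}$~GeV, however, the part of the spectrum between $\fnl$ and $\frh$ is emitted after the condensate has collapsed.

\section{Inflaton Halos}
\label{halos}

By Eq.~(\ref{Q}), the luminosity of a halo is $m_\phi J/64\pi M_P^4$, where $J=\int\rho_\phi^2\,d^3x$. It is customary to compute $J$ from a fitted density profile. That is unsafe here, because a halo may live for many orders of magnitude longer than its dynamical time, and may relax, evaporate, or form a solitonic core \cite{ESNE}. We use its conserved quantities instead.

In Appendix~\ref{app}, we show that any isolated system of mass $M$ and Newtonian energy $E<0$ satisfies
\beq
J\geq\frac{64\pi}{27}\,\frac{|E|^3}{G^3M^4}
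\label{Jbound}
\eeq
on average over times long compared with its dynamical time. No symmetry or equilibrium is assumed, and the result holds for wave as well as particle dynamics. The constant is sharp, and is attained by a virialized $n=1$ polytrope.

The energy follows from the spherical collapse model. In the growing mode with uniform linear contrast $\delta$, a shell of unperturbed radius $r$ has radius $r(1-\delta/3)$ and velocity $Hr(1-2\delta/3)$. Its energy per unit mass is thus $-\frac56H^2r^2\delta$. Collapse occurs when $\delta$ reaches $\delta_c=\frac{3}{20}(12\pi)^{2/3}\simeq1.686$. Summing over shells, a mass $M_1$ that collapses at $a_1$ has
\beq
E_1=-\delta_c\frac{GM_1^2}{R_1}\,,\qquad M_1=\frac{4\pi}{3}\bar\rho_\phi(a_1)R_1^3\,.
\label{E1}
\eeq
Suppose that this object later grows to a mass $M=M_1/q$, with energy $E\leq E_1$. Then Eq.~(\ref{Jbound}) gives
\beq
\frac JM\geq A\,q^5\,\bar\rho_\phi(a_1)\,,\qquad A=\frac{256\pi^2}{81}\delta_c^3\simeq149.6\,.
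\label{JM}
\eeq
A halo that does not grow much keeps its luminosity, while the mean density drops as $a^{-3}$.

To sum over halos, we make three assumptions which are standard in the study of structure formation.
\begin{enumerate}
\item Halo abundances and merger histories follow the extended Press-Schechter theory with a sharp-$k$ filter \cite{PS,BCEK,LC}. The corresponding mass function has been compared with $N$-body simulations of inflaton halos in Ref.~\cite{ENE}.
\item A halo identified at a given time is at least as tightly bound as in Eq.~(\ref{E1}), evaluated at that time.
\item Halos gain mass on bound orbits and are otherwise isolated. The energy of a halo is then no larger than that of its main progenitor.
\end{enumerate}
The link between the density of a halo and its formation time is due to Refs.~\cite{LC,NFW}, and energy has been tracked along merger trees in Ref.~\cite{JBG}. We do not assume that any subhalo survives.

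Let $S(M)$ be the linear variance at scale factor $a$ on the mass scale $M\propto k^{-3}$, and define
\beq
p(S;\delta)=\frac{\delta\,e^{-\delta^2/2S}}{\sqrt{2\pi S^3}}\,,\quad\int_0^Sp\,dS'=\erfc\frac{\delta}{\sqrt{2S}}\,.
\eeq
We use two results of the theory \cite{BCEK,LC}. First, the fraction of the mass in halos with variance in the interval $dS$ is $p(S;\delta_c)\,dS$. Second, consider such a halo at an earlier epoch $a_1$, and let $\delta_1=\delta_c\,a/a_1$. The mean fraction of its mass that was then in progenitors with variance $S+y$ is $p(y;\delta_1-\delta_c)\,dy$.

Halos occupy disjoint regions, so dropping the matter between them gives
\beq
\B\geq\frac{1}{\bar\rho_\phi}\int dS\;p(S;\delta_c)\,\overline{J/M}\,,
\label{Bsum}
\eeq
where the overline is an average over merger histories. Setting $q=1$ and $a_1=a$ in Eq.~(\ref{JM}) and using Eq.~(\ref{S}), we already have
\beq
\B\geq A\,\erfc\!\left(\frac{\delta_c\,\anl}{\sqrt2\,a}\right).
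\label{B150}
\eeq
This reaches $13.7$ at $a=\anl$ and tends to about $150$.

A much stronger bound comes from halos that formed early. A halo has at most one progenitor at $a_1$ with $q>1/2$, which is to say with
\beq
y<\Delta S\equiv S(M/2)-S(M)\,.
\eeq
The probability that it has one in the interval $dy$ is the mass fraction divided by $q$. Using Eq.~(\ref{JM}), and discarding the halos without such a progenitor, we obtain
\begin{align}
\overline{J/M}&\geq A\,\bar\rho_\phi(a_1)\int_0^{\Delta S}q^4\,p(y;\delta_1-\delta_c)\,dy\nonumber\\
&\geq\frac{A}{16}\,\bar\rho_\phi(a)\left(\frac{\delta_1}{\delta_c}\right)^3\erfc\frac{\delta_1-\delta_c}{\sqrt{2\Delta S}}\,.
\end{align}
This holds for every $a_1$, which may be chosen separately for each $M$. We take $\delta_1=\delta_c+\nu\sqrt{\Delta S}$, and replace $\delta_1^3$ by the smaller quantity $\nu^3\Delta S^{3/2}$. Then Eq.~(\ref{Bsum}) becomes
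\beq
\B\geq c\int dS\left(\frac{\Delta S}{S}\right)^{\frac32}e^{-\delta_c^2/2S}\,,
\label{Bgen}
\eeq
with
\beq
c=\frac{A\,\nu^3\erfc(\nu/\sqrt2)}{16\sqrt{2\pi}\,\delta_c^2}\simeq0.589\quad{\rm for}\ \nu=1.6\,.
\eeq

At fixed $M$, the ratio $\Delta S/S$ is constant in time, $S$ grows as $a^2$, and the exponential tends to one. The clumping factor therefore grows at least as fast as $a^2$ at late times, \emph{for any shape of the primordial spectrum}. The exponent has a simple origin. The fraction of the mass in early halos that have avoided a major merger falls as $1/a$, while their density contrast grows as $a^3$.

For the benchmark (\ref{S}), we have $\Delta S/S=2^{4/3}-1$. We keep only the halos whose progenitors have $k\leq k_{\rm end}$, so that $S\leq2^{-4/3}(a/\anl)^2$. The integral gives
\beq
\B\geq0.43\left(\frac{a}{\anl}\right)^2{\rm E}_2\!\left(3.6\,\frac{\anl^2}{a^2}\right),
\label{Bbench}
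\eeq
where ${\rm E}_2(z)=\int_1^\infty e^{-zx}x^{-2}dx$. For $a\gtrsim20\,\anl$, this factor exceeds $0.95$, and Eq.~(\ref{Bbench}) is stronger than Eq.~(\ref{B150}).

It remains to include inflaton decay. Since $\dot M=-\Gamma_\phi M$, the kinetic and gravitational energies of a halo change at the rates $-\Gamma_\phi K$ and $-2\Gamma_\phi W$. Decay is slow compared with the dynamical time, so we may use the virial relations $K=-E$ and $W=2E$. These give $\dot E=-3\Gamma_\phi E$, and the bound (\ref{Jbound}) decreases as $e^{-5\Gamma_\phi t}$. This factor replaces the $e^{-2\Gamma_\phi t}$ of the uniform condensate.

Combining it with Eqs.~(\ref{master}), (\ref{Gt}), and (\ref{Bbench}), we arrive at our main result. For $20\fnl\lesssim f\lesssim\frh/2$,
\beq
\Ogw\gtrsim0.43\,\Omega_0(f)\left(\frac{f}{\fnl}\right)^2e^{-4.3(f/\frh)^{3/2}}\,,
\label{main}
\eeq
or numerically,
\begin{align}
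\Ogw h^2\gtrsim{}&6.7\times10^{-29}\left(\frac{10^{10}~{\rm GeV}}{\trh}\right)^{\frac23}\nonumber\\
&\times\left(\frac{f}{\frh}\right)^{\frac32}e^{-4.3(f/\frh)^{3/2}}\,.
\label{mainnum}
\end{align}
The normalization scales as $\anl^{-2}$. The maximum lies at $f_{\rm pk}\simeq0.38\frh$, where $\Gamma_\phi t\simeq0.2$. We have neglected corrections of this relative size to the background and to the linear growth rate. The height of the peak is
\beq
\Ogw(f_{\rm pk})h^2\gtrsim5.8\times10^{-30}\left(\frac{10^{10}~{\rm GeV}}{\trh}\right)^{\frac23}.
\label{peak}
\eeq
For comparison, the uniform spectrum has its maximum at $f_e$, with a height $6.6\times10^{-25}(\trh/10^{10}~{\rm GeV})^{4/3}$. The new peak is the higher of the two for $\trh\lesssim3\times10^7$~GeV.

We can also see how much the slope depends on the merger statistics. The halos present at $\anl$ contribute $13.7$ to $\B$ at that time, by Eq.~(\ref{B150}). Suppose that a fraction $(\anl/a)^\beta$ of them remain intact at a later time, either in isolation or as subhalos. Applying Eq.~(\ref{JM}) to each survivor gives
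\beq
\B\geq13.7\left(\frac{a}{\anl}\right)^{3-\beta}.
\label{Bbeta}
\eeq
The corresponding spectrum scales as $f^{5/2-\beta}$, so it rises for any $\beta<5/2$. Eq.~(\ref{Bgen}) has the scaling of $\beta=1$. According to Eq.~(\ref{S}), the typical halo mass grows as $a^{3/2}$. Thus, even if each typical halo retained only a single early core, we would have $\beta=3/2$ and a spectrum rising as $f$.

The opposite limit, $\beta=0$, is the hypothesis of stable clustering \cite{DP}. If it holds, then
\begin{align}
\Ogw h^2\gtrsim{}&2.0\times10^{-27}\left(\frac{10^{10}~{\rm GeV}}{\trh}\right)^{2}\nonumber\\
&\times\left(\frac{f}{\frh}\right)^{\frac52}e^{-4.3(f/\frh)^{3/2}}\,,
\label{stable}
\end{align}
with a maximum at $f\simeq0.53\frh$. The spectra are compared in Table~\ref{tab}. For the T-model, $m_\phi=2.2\times10^{13}$~GeV and $\rhoend=(5.2\times10^{15}~{\rm GeV})^4$ \cite{CKO}, and the entries in the last two rows are smaller by about a factor of two.

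\begin{table}[t]
\caption{Values of $\Ogw h^2$ in the Starobinsky model, using the benchmark (\ref{anl}). The last two rows are lower bounds, each evaluated at its own maximum. The last row also assumes stable clustering.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$\trh$ [GeV] & $10^8$ & $10^6$ & $10^4$\\
$f_{\rm pk}$ [Hz] & $2\times10^{15}$ & $2\times10^{17}$ & $2\times10^{19}$\\
\hline
Uniform, at $f_e$ & $1\times10^{-27}$ & $3\times10^{-30}$ & $7\times10^{-33}$\\
Uniform, at $f_{\rm pk}$ & $2\times10^{-32}$ & $2\times10^{-36}$ & $2\times10^{-40}$\\
Eq.~(\ref{mainnum}) & $1\times10^{-28}$ & $3\times10^{-27}$ & $6\times10^{-26}$\\
Eq.~(\ref{stable}) & $8\times10^{-25}$ & $8\times10^{-21}$ & $8\times10^{-17}$
\end{tabular}
\end{ruledtabular}
\end{table}

Finally, we have neglected the back-reaction of annihilation on the halos. At the rate given by Eq.~(\ref{JM}), a halo formed at $\anl$ loses a fraction of order $3\times10^{-10}(10^4~{\rm GeV}/\trh)^2$ of its mass before it decays. As shown in Appendix~\ref{app}, it must lose a fraction larger than $|E|/M\sim\aend/\anl\sim10^{-7}$ to change its binding energy appreciably. The approximation is thus consistent for the temperatures in Table~\ref{tab}. It could fail only for halos that radiate far more energy than we have assigned to them.

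\section{Summary}
\label{sum}

The prompt gravitational wave spectrum depends on the distribution of the inflaton in space as well as on its potential. For a quadratic minimum, we have shown that the spectrum is the uniform result of Ref.~\cite{CKO} multiplied by the clumping factor at the time of emission. We have also shown that the luminosity of an isolated halo is bounded from below by its mass and energy. These two statements, Eqs.~(\ref{master}) and (\ref{Jbound}), require only weak gravity and non-relativistic motion.

Summing over halos, we found that the $f^{-1/2}$ law ends near $\fnl$. At higher frequencies, the spectrum lies above a curve that rises as $f^{3/2}$ up to the cutoff from inflaton decay. A lower reheating temperature weakens the uniform signal as $\trh^{4/3}$, but it strengthens this bound as $\trh^{-2/3}$. For low $\trh$, most of the energy is emitted at the end of reheating. The cutoff that measures $\trh$ then lies next to the highest part of the annihilation spectrum. In addition, the position of the upturn, $\fnl/f_e\simeq5/\sqrt{\mathcal P_\zeta}$, measures the curvature perturbations generated in the last e-fold of inflation.

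The sum over halos is a result within the extended Press-Schechter model, and we have not derived it from the full nonlinear dynamics. The simulations of Ref.~\cite{ENE} extend to $20$ e-folds after inflation, whereas $\trh=10^6$~GeV corresponds to about $29$, so the halo statistics are extrapolated. Eq.~(\ref{Bbeta}) shows that the sign of the slope survives large changes in these statistics. Our analysis does not cover steeper minima, for which the condensate does not behave as cold matter.

The signal remains far beyond the reach of present detectors. The bound (\ref{peak}) also lies below the bremsstrahlung from inflaton decay \cite{BBXZ,CX}, which peaks at similar frequencies with $\Ogw h^2\simeq2\times10^{-18}$ for our inflaton mass \cite{KMN}. With stable clustering, however, annihilation overtakes bremsstrahlung for $\trh\lesssim6\times10^4$~GeV. Solitonic cores would raise the luminosity further, and it would be interesting to measure $\B(a)$ directly in Schr\"odinger-Poisson simulations. We note that the same factor multiplies every $s$-wave annihilation channel of the inflaton, including the production of axions discussed in Ref.~\cite{CKO}.

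\appendix

\section{Energy and luminosity of a halo}
\label{app}

We first show that, for any density $\rho\geq0$ with finite $M=\int\rho\,d^3x$ and $J=\int\rho^2d^3x$, the gravitational energy obeys
\beq
|W|^3\leq\frac{27}{8\pi}\,G^3M^4J\,.
\label{ineq}
\eeq
The variational characterization of polytropes behind this inequality is classical \cite{AB,Rein}. We give a short proof which fixes the constant.

Let $\chi(\vec x)=\int d^3x'\rho(\vec x')/|\vec x-\vec x'|$. This function is positive and continuous, and it vanishes at infinity. Since $|W|/G=\frac12\int\rho\chi=\frac{1}{8\pi}\int|\nabla\chi|^2$, we can write
\beq
\frac{|W|}{G}=\int\rho\chi-\frac{1}{8\pi}\int|\nabla\chi|^2\,.
\label{Wsplit}
\eeq
Fix a length $R$. Choose $\mu>0$ so that the set $\chi>\mu$ has volume at most $4\pi R^3/3$, and the set $\chi\geq\mu$ has volume at least $4\pi R^3/3$. Split $\chi=\chi_1+\chi_2$, with $\chi_1=\min(\chi,\mu)$. The gradients of $\chi_1$ and $\chi_2$ are non-zero on disjoint sets.

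Among regions of a given volume, the ball has the smallest capacity and the smallest Dirichlet eigenvalue \cite{PoSz}. Hence
\beq
\int|\nabla\chi_1|^2\geq4\pi R\mu^2,\quad\int|\nabla\chi_2|^2\geq\frac{\pi^2}{R^2}\int\chi_2^2\,.
\eeq
We also have the pointwise bound
\beq
\rho\chi\leq\mu\rho+\rho\chi_2\leq\mu\rho+\frac{2R^2}{\pi}\rho^2+\frac{\pi}{8R^2}\chi_2^2\,.
\eeq
When these are inserted in Eq.~(\ref{Wsplit}), the terms in $\chi_2^2$ cancel, leaving
\beq
\frac{|W|}{G}\leq\mu M-\frac{R\mu^2}{2}+\frac{2R^2J}{\pi}\leq\frac{M^2}{2R}+\frac{2R^2J}{\pi}\,.
\eeq
The choice $R^3=\pi M^2/8J$ gives $|W|\leq3GM^2/4R$, which is Eq.~(\ref{ineq}). Equality holds for $\rho\propto\sin(\pi r/R)/r$ at $r<R$, the $n=1$ polytrope.

We now relate $W$ to the conserved energy $E=K+W+U$ of an isolated Schr\"odinger-Poisson system. Here $K=\int|\nabla\psi|^2/2m_\phi$, and $U$ is the energy of the effective quartic self-interaction. The latter is attractive, so that $U\leq0$, for both of our examples.\footnote{The non-relativistic coupling is proportional to $V''''-\frac53(V''')^2/m_\phi^2$ at the minimum. This equals $-\frac{16}{3}m_\phi^2/M_P^2$ for Eq.~(\ref{staro}) and $-\frac43m_\phi^2/M_P^2$ for Eq.~(\ref{tmodel}). A repulsive coupling of similar size would be negligible at the densities that saturate the bound, since $|U/W|\sim\rho/(v^2m_\phi^2M_P^2)\ll1$.} The moment of inertia $I=\int\rho\,|\vec x|^2d^3x$ obeys the virial identity
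\beq
\tfrac12\ddot I=2K+W+3U=2E-W+U\leq2E+|W|\,.
\eeq
The same relation holds for collisionless particles, with $U=0$.

Define the time average $[X]=2\tau^{-2}\int_0^\tau(\tau-t)X\,dt$. Integrating twice,
\beq
0\leq I(\tau)\leq I(0)+\dot I(0)\tau+\tau^2\big(2E+[\,|W|\,]\big)\,.
\eeq
For $E<0$, this gives
\beq
[\,|W|\,]\geq2|E|-\frac{I(0)+\dot I(0)\tau}{\tau^2}\,.
\eeq
The last term is negligible once $\tau$ is much longer than the dynamical time $\sqrt{I(0)/|E|}$. Since we have used only $I(\tau)\geq0$, the result remains true if part of the halo escapes. By convexity, $[\,|W|^3]\geq[\,|W|\,]^3$, and Eq.~(\ref{ineq}) then yields Eq.~(\ref{Jbound}).

Lastly, annihilation adds a term $-\frac12\gamma\rho\psi$ to $\dot\psi$, where $\gamma>0$ is a constant. It removes mass at the rate $\dot M=-\gamma J$, and changes the kinetic energy at the rate
\beq
\dot K=-\frac{\gamma}{2m_\phi}\int d^3x\left(\rho|\nabla\psi|^2+\frac{|\nabla\rho|^2}{2m_\phi}\right)\leq0\,.
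\eeq
It changes the potential energy at the rate $-\gamma\int\rho^2\Phi\,d^3x$, where $\Phi$ is the potential per unit mass, including the self-interaction. Thus $\dot E\leq|\Phi|_{\rm max}|\dot M|$. Since $|\Phi|_{\rm max}\ll1$, annihilation cannot remove a sizable part of the binding energy until the mass lost greatly exceeds $|E|$.

\begin{thebibliography}{99}

\bibitem{Planck} Y.~Akrami {\it et al.} (Planck), Astron.\ Astrophys.\ {\bf 641}, A10 (2020).

\bibitem{Ema1} Y.~Ema, R.~Jinno, K.~Mukaida, and K.~Nakayama, JCAP {\bf 05}, 038 (2015), arXiv:1502.02475.

\bibitem{Ema2} Y.~Ema, R.~Jinno, and K.~Nakayama, JCAP {\bf 09}, 015 (2020), arXiv:2006.09972.

\bibitem{CKO} G.~Choi, W.~Ke, and K.~A.~Olive, arXiv:2402.04310.

\bibitem{XXYZ} X.-J.~Xu, Y.~Xu, Q.~Yin, and J.~Zhu, arXiv:2505.08868.

\bibitem{KMN} N.~Kitajima, K.~Mudrunka, and K.~Nakayama, arXiv:2610.29967.

\bibitem{MN} K.~Mudrunka and K.~Nakayama, arXiv:2601.00378.

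\bibitem{WXZ} C.~Wang, Y.~Xu, and W.~Zhao, arXiv:2604.12687.

\bibitem{WWX} Y.~Wang, Q.-f.~Wu, and X.-J.~Xu, arXiv:2604.17478.

\bibitem{AS} Y.~A.~Ageeva and M.~A.~Stepanov, arXiv:2612.00124.

\bibitem{JLM} K.~Jedamzik, M.~Lemoine, and J.~Martin, JCAP {\bf 09}, 034 (2010), arXiv:1002.3039.

\bibitem{EFG} R.~Easther, R.~Flauger, and J.~B.~Gilmore, JCAP {\bf 04}, 027 (2011), arXiv:1003.3011.

\bibitem{MHE} N.~Musoke, S.~Hotchkiss, and R.~Easther, Phys.\ Rev.\ Lett.\ {\bf 124}, 061301 (2020).

\bibitem{NE} J.~C.~Niemeyer and R.~Easther, JCAP {\bf 07}, 030 (2020), arXiv:1911.01661.

\bibitem{ENE} B.~Eggemeier, J.~C.~Niemeyer, and R.~Easther, Phys.\ Rev.\ D {\bf 103}, 063525 (2021), arXiv:2011.13333.

\bibitem{ESNE} B.~Eggemeier, B.~Schwabe, J.~C.~Niemeyer, and R.~Easther, Phys.\ Rev.\ D {\bf 105}, 023516 (2022), arXiv:2110.15109.

\bibitem{JLM2} K.~Jedamzik, M.~Lemoine, and J.~Martin, JCAP {\bf 04}, 021 (2010), arXiv:1002.3278.

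\bibitem{ENJE} B.~Eggemeier, J.~C.~Niemeyer, K.~Jedamzik, and R.~Easther, arXiv:2212.00425.

\bibitem{Ullio} P.~Ullio, L.~Bergstr\"om, J.~Edsj\"o, and C.~Lacey, Phys.\ Rev.\ D {\bf 66}, 123502 (2002).

\bibitem{Ando} S.~Ando, T.~Ishiyama, and N.~Hiroshima, Galaxies {\bf 7}, 68 (2019), arXiv:1903.11427.

\bibitem{Page} D.~N.~Page, Phys.\ Rev.\ D {\bf 70}, 023002 (2004), arXiv:gr-qc/0310006.

\bibitem{NTY} K.~Nakayama, F.~Takahashi, and M.~Yamada, arXiv:2306.12961.

\bibitem{Staro} A.~A.~Starobinsky, Phys.\ Lett.\ B {\bf 91}, 99 (1980).

\bibitem{KL} R.~Kallosh and A.~Linde, JCAP {\bf 07}, 002 (2013).

\bibitem{CSS} S.~Y.~Choi, J.~S.~Shim, and H.~S.~Song, Phys.\ Rev.\ D {\bf 51}, 751 (1995).

\bibitem{BHPV} N.~E.~J.~Bjerrum-Bohr, B.~R.~Holstein, L.~Plant\'e, and P.~Vanhove, Phys.\ Rev.\ D {\bf 91}, 064008 (2015).

\bibitem{PS} W.~H.~Press and P.~Schechter, Astrophys.\ J.\ {\bf 187}, 425 (1974).

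\bibitem{BCEK} J.~R.~Bond, S.~Cole, G.~Efstathiou, and N.~Kaiser, Astrophys.\ J.\ {\bf 379}, 440 (1991).

\bibitem{LC} C.~Lacey and S.~Cole, Mon.\ Not.\ R.\ Astron.\ Soc.\ {\bf 262}, 627 (1993).

\bibitem{NFW} J.~F.~Navarro, C.~S.~Frenk, and S.~D.~M.~White, Astrophys.\ J.\ {\bf 490}, 493 (1997).

\bibitem{JBG} T.~Johnson, A.~J.~Benson, and D.~Grin, Astrophys.\ J.\ {\bf 908}, 33 (2021).

\bibitem{DP} M.~Davis and P.~J.~E.~Peebles, Astrophys.\ J.\ Suppl.\ {\bf 34}, 425 (1977).

\bibitem{BBXZ} B.~Barman, N.~Bernal, Y.~Xu, and \'O.~Zapata, JCAP {\bf 05}, 019 (2023), arXiv:2301.11345.

\bibitem{CX} J.~M.~Cline and Y.~Xu, arXiv:2605.16201.

\bibitem{AB} J.~F.~G.~Auchmuty and R.~Beals, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 43}, 255 (1971).

\bibitem{Rein} G.~Rein, Arch.\ Ration.\ Mech.\ Anal.\ {\bf 168}, 115 (2003).

\bibitem{PoSz} G.~P\'olya and G.~Szeg\H{o}, {\it Isoperimetric Inequalities in Mathematical Physics} (Princeton University Press, 1951).

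\end{thebibliography}

\end{document}
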